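\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{\bf Exact covariate balance with three or more treatments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Propensity scores are often fitted so that the resulting weights balance covariate means exactly. With two treatments, this can be done by minimizing a convex loss. We determine when it can be done with three or more treatments, for every smooth link and every target population given by a smooth increasing tilting function. The balance equations have at most one solution for all data if and only if they are the first-order conditions of a loss, and this happens if and only if each group's weight depends on a single linear index, with the indices summing to zero. It follows that a target population admits at most one such link. Inverse probability weights require the identity link, and generalized overlap weights require a reciprocal link. Under the multinomial logit link, explicit examples show that the equations for both types of weights can have several solutions, or none even though the groups overlap. A solution does exist in large samples under strict overlap. Finally, we construct generalized overlap weights that balance exactly whenever any nonnegative weights do. They satisfy a finite-sample oracle inequality with no condition on the covariates and no lower bound on the propensity scores.
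\end{abstract}

\section{Introduction}

The propensity score of \citet{RR83} is the standard tool for removing covariate imbalance from observational studies. \citet{Imbens00} extended it to several treatments. A fitted score is usually judged by the balance it produces, which suggests making balance the fitting criterion. The covariate balancing propensity score of \citet{IR14} does this by solving equations that equate the weighted covariate totals of the treatment groups.

For two treatments, the method is well understood. \citet{Zhao19} showed that the balance equations are the first-order conditions of a loss determined by the link and the estimand. In the usual cases the loss is convex, so the solution is unique and easy to compute; see also \citet{Tan20}. The best-known example is due to \citet{LMZ18}: overlap weights computed from a logistic regression balance every covariate in the regression exactly.

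For three or more treatments, the picture has been incomplete. \citet[Section 2.1]{Zhao19} expected the loss-based approach to extend without essential difficulty. However, \citet{LL19} pointed out that exact balance does not carry over to their generalized overlap weights under multinomial logistic regression, and they recommended repeated fitting and checking instead. \citet{XT22} remarked that the multi-treatment equations of \citet{IR14} cannot in general be converted into a loss. They used a different loss for each treatment mean, and \citet{LMD21} worked directly with estimating equations. To our knowledge, three questions have remained open. For which links and estimands does a balancing loss exist? If there is no loss, are the equations nevertheless well posed? Is there a version of generalized overlap weighting that retains exact balance?

We answer all three. Our main result shows that uniqueness of the solution for all data is \emph{equivalent} to the existence of a loss, and it identifies all pairs of link and estimand with this property. With two treatments every link qualifies. With three or more, at most one link qualifies for a given estimand, and it is not the multinomial logit link for either inverse probability weights or overlap weights. We then show how the multinomial logit equations fail, and prove that they remain solvable in large samples. The links singled out by the classification give convex programs that are solvable under the weakest possible conditions.

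These programs are dual to calibration problems in the tradition of \citet{DS92}, \citet{Hain12}, \citet{Zub15} and \citet{CYZ16}, in which each group is matched to a prescribed target. Matching the groups only to one another is also known. For two groups, \citet{LuLiu22} showed that a pooled weighted regression solves such a problem, and \citet{OCW26} studies calibration as an alternative to overlap weighting. \citet{PRBW25} imposes between-group constraints on a subset of the covariates, for two or more groups. What we add on this side is a proof that the multi-group program estimates the generalized overlap weights, with an error bound that holds for every design.

Section~2 gives the classification. Section~3 treats the multinomial logit link, and Section~4 treats the identity and reciprocal links. Section~5 concludes. All proofs are in the Supplementary Material.

\section{Exact balance under a general link}

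\subsection{Notation and framework}

There are $J\ge2$ treatments. A \emph{data set} is a finite list $(x_i,Z_i)$, $i=1,\dots,n$, where $Z_i\in\{1,\dots,J\}$ is the treatment and $x_i\in\R^p$ is a covariate vector whose first entry is $1$. It has \emph{full rank} if the covariates of each treatment group span $\R^p$. Weights $v_1,\dots,v_n$ are \emph{balanced} if $\sum_{i:Z_i=j}v_ix_i$ does not depend on $j$.

Let $\Delta$ be the open probability simplex in $\R^J$. A \emph{link} is a $C^1$ diffeomorphism $e$ from an open convex set $\Omega\subseteq\R^{J-1}$ onto $\Delta$. The working model for the propensity scores of unit $i$ is $e(Bx_i)$, where $B\in\R^{(J-1)\times p}$ ranges over the matrices with $Bx_i\in\Omega$ for all $i$. We do not assume that this model is correct.

Following \citet{LL19}, we describe the target population by a \emph{tilting function} $h>0$ of the propensity scores. The target covariate density is proportional to $h$ times the sampled density, and a unit in group $j$ receives the weight
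\[
w_j(\eta)=h\{e(\eta)\}/e_j(\eta),\qquad \eta=Bx .
\]
We extend $h$ from $\Delta$ to the positive orthant so that it is homogeneous of degree one. The following condition is in force throughout.

\begin{assumption}\label{a:h}
The function $h$ is $C^1$, and all its partial derivatives are positive.
\end{assumption}

Assumption~\ref{a:h} covers inverse probability weights, for which $h=\sum_je_j$, and generalized overlap weights, for which $h=(\sum_je_j^{-1})^{-1}$. It also covers every power mean with positive coefficients. The \emph{balance equations} are
\begin{equation}\label{eq:bal}
\sum_{i:Z_i=1}w_1(Bx_i)x_i=\dots=\sum_{i:Z_i=J}w_J(Bx_i)x_i .
\end{equation}
These are $(J-1)p$ equations in as many unknowns. For inverse probability weights, they are the equations of \citet[Section 4.1]{IR14}. Their population version replaces the $j$th sum by $\E\{1(Z=j)w_j(Bx)x\}$.

\subsection{Uniqueness and loss functions}

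A strictly convex loss is an obvious sufficient condition for uniqueness. Theorem~\ref{t:main} shows that it is also necessary.

\begin{theorem}\label{t:main}
For a given link and tilting function, the following statements are equivalent.
\begin{itemize}
\item[(a)] For every data set of full rank, \eqref{eq:bal} has at most one solution.
\item[(b)] The population equations have at most one solution for every finitely supported distribution in which $\E(xx^\top)$ is nonsingular and all propensity scores are positive.
\item[(c)] There are $C^1$ functions $\ell_1,\dots,\ell_J$ on $\Omega$ such that, for every data set, the solutions of \eqref{eq:bal} are exactly the stationary points of $B\mapsto\sum_i\ell_{Z_i}(Bx_i)$.
\item[(d)] There are vectors $g_1,\dots,g_J$ that span $\R^{J-1}$ and sum to zero, and $C^1$ functions $\psi_j$ with $\psi_j'>0$, such that $w_j(\eta)=\psi_j(g_j^\top\eta)$ for all $j$ and $\eta$.
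\end{itemize}
If they hold, the loss in (c) can be chosen strictly convex on every data set of full rank. If they fail, then (a) and (b) already fail with $p=2J-1$.
\end{theorem}

We call a link \emph{balancing} for $h$ if these statements hold. When $J=2$, the predictor $\eta$ is a scalar and (d) is automatic, by Lemma~\ref{l:geom}. When $J\ge3$, statement (b) shows that the cost of a non-balancing link is not confined to small samples. Under misspecification, the equations may fail to identify a parameter even in a population with strict overlap.

\subsection{The link determined by the target population}

Whatever the link, the vector $(w_1,\dots,w_J)$ ranges over the surface
\[
W_h=\{w\in(0,\infty)^J: h(1/w_1,\dots,1/w_J)=1\}.
\]
Call this surface \emph{additive} if $W_h=\{w\in I_1\times\dots\times I_J:\sum_j\phi_j(w_j)=0\}$ for some open intervals $I_j\subseteq(0,\infty)$ and $C^1$ functions $\phi_j$ on $I_j$ with $\phi_j'>0$.

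\begin{theorem}\label{t:class}
Let $J\ge3$.
\begin{itemize}
\item[(i)] A balancing link for $h$ exists if and only if $W_h$ is additive.
\item[(ii)] If it exists, it is unique up to an invertible affine transformation of $\eta$.
\item[(iii)] The multinomial logit link is balancing if and only if $h=c\prod_je_j^{\alpha_j}$ with $c>0$, $\alpha_j>0$ and $\sum_j\alpha_j=1$.
\end{itemize}
\end{theorem}

Because $x$ contains an intercept, an affine transformation of $\eta$ leaves the model unchanged. The estimand therefore dictates the model. For the power mean $h=(\sum_je_j^\rho)^{1/\rho}$ with $\rho\ne0$, the surface is $\sum_jw_j^{-\rho}=1$. The balancing link is $e_j\propto y_j^{1/\rho}$, where $y_1,\dots,y_J$ are positive linear predictors with sum one. Table~\ref{tab} lists the main cases.

\begin{table}[ht]
\centering
\caption{The balancing link for three target populations, with linear predictors $y_j=\beta_j^\top x$.}\label{tab}
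\begin{tabular}{llllll}
\toprule
Weights & $h$ & Constraint & $e_j$ & $w_j$ & Loss $\ell_j$\\
\midrule
Inverse probability & $\sum_je_j$ & $\sum_jy_j=1$ & $y_j$ & $1/y_j$ & $-\log y_j$\\
Geometric & $\prod_je_j^{1/J}$ & $\sum_jy_j=0$ & $\propto\exp(y_j)$ & $\exp(-y_j)$ & $\exp(-y_j)$\\
Generalized overlap & $(\sum_je_j^{-1})^{-1}$ & $\sum_jy_j=1$ & $\propto1/y_j$ & $y_j$ & $y_j^2/2$\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
Losses that involve only the predictor of the observed class, under a sum constraint on the predictors, are the margin-based losses of multicategory classification \citep{ZZH08}. Theorem~\ref{t:main} shows that exact balance forces this form.
\end{remark}

\section{Exact balance under the multinomial logit link}

The multinomial logit link is the default in applications. By Theorems~\ref{t:main} and~\ref{t:class}, it loses uniqueness for both inverse probability weights and overlap weights. Theorem~\ref{t:ex} exhibits this with twelve units, and shows that existence fails too.

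\begin{theorem}\label{t:ex}
Let $J=p=3$ and use the multinomial logit link. For inverse probability weights, and likewise for generalized overlap weights, the following hold.
\begin{itemize}
\item[(i)] There is a data set of full rank for which strictly positive balanced weights exist but \eqref{eq:bal} has no solution.
\item[(ii)] There is a data set of full rank with $n=12$ for which \eqref{eq:bal} has two solutions with different normalized weights. One of them gives every unit the same weight.
\end{itemize}
\end{theorem}

In part (i), the convex hulls of the three groups have a common interior point. With two groups, that condition guarantees that the logistic maximum likelihood estimate exists \citep{AA84}, and hence that exactly balanced overlap weights exist. In part (ii), the data are balanced before any weighting. Even so, the second solution changes the share of one unit in each group from $1/4$ to about $0.06$ for inverse probability weights, and to about $0.65$ for overlap weights.

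Nonexistence, unlike nonuniqueness, disappears in large samples under strict overlap.

\begin{theorem}\label{t:large}
Use the multinomial logit link with any $J$ and any $h$. Let $(x_i,Z_i)$ be independent and identically distributed, with $x$ bounded, $\E(xx^\top)$ nonsingular, and $\Pr(Z=j\mid x)\ge\delta>0$ for all $j$. Then there is a constant $R$ such that, almost surely, \eqref{eq:bal} has a solution with $\|B\|\le R$ for all large $n$. If the model is correct, then almost surely every bounded sequence of solutions converges to the true parameter.
\end{theorem}

\section{Exact balance under the identity and reciprocal links}

We now turn the first and last rows of Table~\ref{tab} into procedures. Let
\[
\mathcal B=\Big\{(\beta_1,\dots,\beta_J):\beta_j\in\R^p,\ \sum_j\beta_j=(1,0,\dots,0)^\top\Big\},
\]
so that $\sum_j\beta_j^\top x_i=1$ for every unit. The weight of a unit involves only the predictor of the treatment it received. We therefore drop the positivity constraints on the other predictors, and we allow overlap weights to be zero. With $t_+=\max(t,0)$, define
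\begin{align}
\hat\beta&\in\mathop{\rm argmin}_{\beta\in\mathcal B}\ -\sum_i\log(\beta_{Z_i}^\top x_i), & \hat w_i&=1/(\hat\beta_{Z_i}^\top x_i), \label{eq:ipw}\\
\hat\beta&\in\mathop{\rm argmin}_{\beta\in\mathcal B}\ \sum_i(\beta_{Z_i}^\top x_i)_+^2, & \hat w_i&=(\hat\beta_{Z_i}^\top x_i)_+ . \label{eq:ow}
\end{align}
The objective in \eqref{eq:ipw} is $+\infty$ unless all arguments of the logarithm are positive.

\begin{theorem}\label{t:prog}
For any data set, the following hold.
\begin{itemize}
\item[(i)] Program \eqref{eq:ipw} has a minimizer if and only if strictly positive balanced weights exist. Its weights are then unique and balanced.
\item[(ii)] Program \eqref{eq:ow} always has a minimizer, and its weights are unique and balanced. They are not all zero if and only if the convex hulls of the $J$ groups intersect. In that case they maximize the effective sample size $(\sum_iv_i)^2/\sum_iv_i^2$ over all nonzero nonnegative balanced weights $v$.
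\end{itemize}
\end{theorem}

In particular, both programs succeed on the data sets of Theorem~\ref{t:ex}(i).

The reciprocal link need not be believed as a model. Program \eqref{eq:ow} approximates the overlap weights themselves by linear functions, and these weights lie in $[0,1]$ however extreme the propensity scores are. To make this precise, regard $x_1,\dots,x_n$ as fixed, and let $Z_1,\dots,Z_n$ be independent with $\Pr(Z_i=j)=\pi_{ij}>0$. The true generalized overlap weights are
\[
\omega_{ij}=h_i/\pi_{ij},\qquad h_i=\Big(\sum_j\pi_{ij}^{-1}\Big)^{-1}.
\]

\begin{theorem}\label{t:oracle}
For all $n$, $p$ and $J$, all covariates and all positive propensity scores, the weights \eqref{eq:ow} satisfy $\E\{n^{-1}\sum_i(\hat w_i-\omega_{iZ_i})^2\}\le r_n^2$, where
\[
r_n^2=\min_{\beta\in\mathcal B}\frac2n\sum_{i=1}^n\sum_{j=1}^J\pi_{ij}(\beta_j^\top x_i-\omega_{ij})^2+\frac{8Jp\log(n^2+1)+4}{n}.
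\]
\end{theorem}

The bound involves no leverage scores, eigenvalues or overlap constants. It transfers directly to treatment effects. For fixed potential outcomes $Y_i(j)$, the mean in the overlap population is $\mu_j=\sum_ih_iY_i(j)/\sum_ih_i$. Let $\hat\mu_j$ be the $\hat w$-weighted mean of the observed outcomes in group $j$, with $\hat\mu_j=0$ if $\hat w=0$.

\begin{corollary}\label{c:effect}
If $|Y_i(j)|\le1$ for all $i$, then $\{\E(\hat\mu_j-\mu_j)^2\}^{1/2}\le3r_n/\bar h$, where $\bar h=n^{-1}\sum_ih_i$.
\end{corollary}

\begin{remark}
Suppose that units are sampled from a fixed population and that $x$ consists of the first $p$ elements of a basis of $L^2$, starting with the constant. The projections of the $J$ true weight functions onto these elements sum to one and converge in $L^2$. Hence $\E(r_n^2)\to0$ whenever $p\to\infty$ and $p\log n=o(n)$. The exactly balanced weights are then consistent for the generalized overlap weights, without any smoothness assumption.
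\end{remark}

\section{Discussion}

With two treatments, the analyst may choose the link and the target population separately and still obtain exact balance from a convex loss. We have shown that this freedom ends at three treatments. For a given target population, at most one link makes the solution unique for all data. For overlap weights, the relevant feature of binary logistic regression is that each group's weight depends on one linear index. The reciprocal link preserves this feature, and the multinomial logit link does not.

Our results have three limitations. First, Assumption~\ref{a:h} excludes the population of a single treatment group, $h=e_1$, and nonsmooth choices such as matching weights and trimming. Second, programs \eqref{eq:ipw} and \eqref{eq:ow} estimate weights, and their fitted predictors need not define a probability vector at every unit. Third, Corollary~\ref{c:effect} bounds the estimation error but does not provide confidence intervals.

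\newpage
\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}

Sections A, B and C prove the results of Sections 2, 3 and 4, respectively. Let $\epsilon_j\in\R^J$ be the $j$th unit vector minus $(1/J,\dots,1/J)^\top$. Weights $v$ are balanced if and only if $\sum_iv_i\epsilon_{Z_i}x_i^\top=0$. This sum lies in the space $\mathcal M$ of $J\times p$ matrices whose columns sum to zero, which we equip with the Frobenius inner product.

\section{Proofs for a general link}

\subsection{Preliminary results}

\begin{lemma}\label{l:geom}
At every $\eta$, the gradients $\nabla w_1,\dots,\nabla w_J$ span $\R^{J-1}$, and their only linear relation, up to scale, has positive coefficients. In particular, none of them vanishes. Suppose that fixed vectors $g_1,\dots,g_J$ sum to zero, are not all zero, and that $g_j$ is a scalar multiple of $\nabla w_j(\eta)$ for every $j$ and $\eta$. Then Theorem~\ref{t:main}(d) holds.
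\end{lemma}

\begin{proof}
Since $e_j=w_j^{-1}/\sum_lw_l^{-1}$ and $e$ is a diffeomorphism, the gradients span $\R^{J-1}$. Their relations therefore form a one-dimensional space. By homogeneity, $h(1/w_1,\dots,1/w_J)=1$ on $\Omega$. Differentiating gives $\sum_j\nu_j\nabla w_j=0$ with $\nu_j=w_j^{-2}\partial_jh>0$.

Write $g_j=\kappa_j(\eta)\nabla w_j(\eta)$, where $\kappa_j$ is continuous. The vector $(\kappa_j)$ is a nonzero relation, so its entries are nonzero and have a common sign. This sign is constant on the connected set $\Omega$. After replacing every $g_j$ by $-g_j$ if necessary, $\nabla w_j$ is a positive multiple of $g_j$, and so the $g_j$ span. The slices of $\Omega$ on which $g_j^\top\eta$ is constant are convex, so $w_j$ is constant on each of them. Thus $w_j=\psi_j(g_j^\top\eta)$ with $\psi_j'>0$.
\end{proof}

The next lemma constructs data on which prescribed parameters solve the balance equations. Fix $K\in\{1,2\}$. For $u=(\eta^1,\dots,\eta^K)\in\Omega^K$, let $x(u)$ be the vector of length $p=1+K(J-1)$ obtained by stacking $1,\eta^1,\dots,\eta^K$. Let $B_k$ be the matrix with $B_kx(u)=\eta^k$. An \emph{obstruction} is a family of affine functions $f_{jk}$ of $u$, not all zero, such that
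\begin{equation}\label{eq:obs}
\sum_jf_{jk}=0\ \text{ for each }k,\qquad D_j(u):=\sum_kf_{jk}(u)w_j(\eta^k)\ge0\ \text{ on }\Omega^K\text{ for each }j .
\end{equation}
On the diagonal $\eta^1=\dots=\eta^K=\eta$, the first condition alone gives
\begin{equation}\label{eq:diag}
\sum_jD_j(u)/w_j(\eta)=0 .
\end{equation}

\begin{lemma}\label{l:complete}
Suppose that there is no obstruction. Then every data set with covariates of the form $x(u)$ can be enlarged by finitely many such units so that $B_1,\dots,B_K$ all solve \eqref{eq:bal}. Moreover, they all solve the population equations for some distribution as in Theorem~\ref{t:main}(b).
\end{lemma}

\begin{proof}
Define $m_j(u)=\big(w_j(\eta^k)\epsilon_jx(u)^\top\big)_{k\le K}\in\mathcal M^K$. For $\Lambda=(\Lambda_k)\in\mathcal M^K$, put $f_{jk}(u)=\{\Lambda_kx(u)\}_j$. Then $\sum_jf_{jk}=0$ and $\langle\Lambda,m_j(u)\rangle=D_j(u)$. As there is no obstruction, the vectors $m_j(u)$ lie in no closed half-space through the origin. Their nonnegative combinations therefore fill $\mathcal M^K$.

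The partial derivatives of the maps $m_j$, taken over all $j$ and $u$, also span $\mathcal M^K$. Otherwise some $\Lambda\ne0$ would make each $D_j$ equal to a constant $c_j$. By \eqref{eq:diag}, we would have $\sum_jc_je_j=0$ on $\Delta$. All $c_j$ would then vanish, and $\Lambda$ would give an obstruction.

Let $S$ be the set of finite sums of vectors $m_j(u)$, with repetitions allowed. Choose $\dim\mathcal M^K$ curves of the form $t\mapsto m_j(u+tv)$ with linearly independent tangents at $t=0$. By the inverse function theorem, their sum covers a ball, say with center $s$ and radius $\rho$. For each integer $N\ge1$, the set $S$ then contains the ball with center $Ns$ and radius $N\rho$. Write $-s=\sum_rc_rm_{j_r}(u_r)$ with $c_r\ge0$. The points $Ns+\sum_r\lfloor Nc_r\rfloor m_{j_r}(u_r)$ stay bounded as $N\to\infty$, and $S$ contains the ball of radius $N\rho$ around each of them. Hence $S=\mathcal M^K$. In particular, the imbalance of any given data set can be cancelled by adding units.

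For the last claim, choose a finite set $U\subset\Omega^K$ such that the vectors $x(u)$, $u\in U$, span $\R^p$ and the nonnegative combinations of the $m_j(u)$, $u\in U$, fill $\mathcal M^K$. Expressing $-\sum_{j}\sum_{u\in U}m_j(u)$ as such a combination gives a vanishing combination in which every coefficient is positive. After normalization, these coefficients define the required distribution.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\emph{(d) implies (a), (b) and (c).} Let $\ell_j(\eta)=\Psi_j(g_j^\top\eta)$, where $\Psi_j'=\psi_j$. The gradient of $\sum_i\ell_{Z_i}(Bx_i)$ is $\sum_jg_js_j^\top$, where $s_j$ is the $j$th sum in \eqref{eq:bal}. The only relation among the $g_j$ is $\sum_jg_j=0$, so the gradient vanishes exactly when $s_1=\dots=s_J$. This is (c). Each $\Psi_j$ is strictly convex. Under full rank, the linear map $B\mapsto(g_{Z_i}^\top Bx_i)_i$ is injective, so the loss is strictly convex on its convex domain. This gives (a). The same argument with positive masses on the units gives (b).

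\emph{Either (a) or (b), with $p=2J-1$, implies (d).} Take $K=2$. If there were no obstruction, Lemma~\ref{l:complete} applied to a data set of full rank would contradict both (a) and (b), because $B_1\ne B_2$. So an obstruction exists. By \eqref{eq:obs} and \eqref{eq:diag}, each $D_j$ vanishes on the diagonal. Hence $f_{j1}+f_{j2}=k_j^\top(\eta^1-\eta^2)$ for vectors $k_j$ that sum to zero, and
\[
D_j=f_{j1}\{w_j(\eta^1)-w_j(\eta^2)\}+k_j^\top(\eta^1-\eta^2)\,w_j(\eta^2).
\]
The function $D_j$ attains its minimum at every point of the diagonal. Its gradient in $\eta^1$ vanishes there, which gives
\[
f_{j1}(\eta,\eta)\nabla w_j(\eta)+w_j(\eta)k_j=0\qquad(\eta\in\Omega).
\]
If some $k_j$ is nonzero, Lemma~\ref{l:geom} applies to $(k_j)$ and gives (d). Otherwise $f_{j2}=-f_{j1}$ and $f_{j1}(\eta,\eta)=0$. Then $f_{j1}=g_j^\top(\eta^1-\eta^2)$ for vectors $g_j$ that sum to zero and are not all zero. Put $\eta^1=\eta+tv$ and $\eta^2=\eta$ in $D_j\ge0$, divide by $t^2$, and let $t\to0$. We obtain
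\[
(g_j^\top v)\{\nabla w_j(\eta)^\top v\}\ge0\qquad\text{for all }v .
\]
This is impossible if $g_j$ and $\nabla w_j(\eta)$ are linearly independent. So Lemma~\ref{l:geom} applies again.

\emph{(c) implies (d).} Take $K=1$. There is no obstruction, because nonnegative functions that sum to zero must vanish. Fix $\eta_0\in\Omega$ and put $g_j=\nabla\ell_j(\eta_0)/w_j(\eta_0)$. Given $\eta\in\Omega$, Lemma~\ref{l:complete} provides a data set that is balanced by $B_1$ and has, in every group, one unit with predictor $\eta_0$ and another with predictor $\eta$. Write $\eta_i=B_1x_i$.

Append a new covariate with arbitrary values $\xi_i$ and coefficient zero. The old balance equations still hold, and the old columns of the gradient still vanish. Applying (c) to the enlarged data shows that, for every $\xi$,
\[
\sum_i\xi_iw_{Z_i}(\eta_i)\epsilon_{Z_i}=0\quad\Longleftrightarrow\quad\sum_i\xi_i\nabla\ell_{Z_i}(\eta_i)=0 .
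\]
We use three choices of $\xi$, each equal to zero at the units not mentioned.
\begin{itemize}
\item The values $1/w_j(\eta)$ and $-1/w_j(\eta_0)$ at the two marked units of group $j$ give $\nabla\ell_j(\eta)=w_j(\eta)g_j$.
\item The value $1/w_j(\eta_0)$ at the marked unit with predictor $\eta_0$ in each group $j$ gives $\sum_jg_j=0$.
\item The value $1$ at just one of those units gives $g_j\ne0$.
\end{itemize}
Since $\eta$ was arbitrary, $\ell_j$ is constant on the convex slices where $g_j^\top\eta$ is constant. So $\ell_j=\Psi_j(g_j^\top\eta)$ for some $\Psi_j$, and $w_j=\Psi_j'(g_j^\top\eta)$. Thus $\nabla w_j$ is parallel to $g_j$, and Lemma~\ref{l:geom} gives (d). \qed

\subsection{Proof of Theorem~\ref{t:class}}

The map $e\mapsto(h(e)/e_j)_j$ is a $C^1$ bijection from $\Delta$ to $W_h$, with inverse $e_j=w_j^{-1}/\sum_lw_l^{-1}$.

(i) Given a balancing link, let $I_j=w_j(\Omega)$ and $\phi_j=\psi_j^{-1}$. Then $\sum_j\phi_j(w_j)=\sum_jg_j^\top\eta=0$ on $W_h$. Now let $w\in\prod_jI_j$ satisfy $\sum_j\phi_j(w_j)=0$. By homogeneity, $cw\in W_h$ for some $c>0$. Then $\sum_j\phi_j(cw_j)=0$ as well, and monotonicity forces $c=1$. So $W_h$ is additive.

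Conversely, if $W_h$ is additive, use $\eta_j=\phi_j(w_j)$, $j<J$, as coordinates on it. They range over the open convex set on which $\eta_j\in\phi_j(I_j)$ and $-\sum_{j<J}\eta_j\in\phi_J(I_J)$. This defines a link that satisfies (d).

(ii) Take two balancing links, and mark the second with tildes. The intervals $I_j$ are the coordinate projections of $W_h$, so they agree for the two links. Put $\chi_j=\tilde\psi_j^{-1}\circ\psi_j$. Then $\sum_j\chi_j(g_j^\top\eta)=0$ on $\Omega$. Differentiation gives $\sum_j\chi_j'(g_j^\top\eta)g_j=0$, so $\chi_j'(g_j^\top\eta)$ does not depend on $j$. As $J\ge3$, any two of the $g_j$ are linearly independent. We can therefore vary $g_j^\top\eta$ while holding another index fixed. Hence each $\chi_j'$ is locally constant, and all of them equal a single constant $c>0$. It follows that $\tilde g_j^\top\tilde\eta=c\,g_j^\top\eta+b_j$ for constants $b_j$ whenever $\tilde e(\tilde\eta)=e(\eta)$. Both families of vectors span, so $\tilde\eta$ is an invertible affine function of $\eta$.

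(iii) Under the multinomial logit link, $\log w_j-\log w_l$ is linear in $\eta$. If (d) holds, its gradient is $(\psi_j'/\psi_j)g_j-(\psi_l'/\psi_l)g_l$. Since $g_j$ and $g_l$ are independent, each $\psi_j'/\psi_j$ is a positive constant $\rho_j$. Then $\sum_j\rho_j^{-1}\log w_j$ has zero gradient. With $\alpha_j=\rho_j^{-1}/\sum_l\rho_l^{-1}$, this says that $\log h-\sum_j\alpha_j\log e_j$ is constant. Conversely, for such $h$ each $\log w_j$ is affine in $\eta$, and Lemma~\ref{l:geom} applies with $g_j=\alpha_j\nabla\log w_j$. \qed

\section{Proofs for the multinomial logit link}

\subsection{Preliminary results}

Represent two covariates by a point $u\in\R^3$ with $u_1+u_2+u_3=0$, so that $x=(1,u_1,u_2)^\top$. For $a,s>0$ and $b=s+4a$, let
\[
A_1^+=(s,\,b,\,-b-s),\qquad A_1^-=(s,\,-b-s,\,b),\qquad C_1=(-2a,\,a,\,a).
\]
Define $A_j^\pm$ and $C_j$ by the cyclic shift that moves the first coordinate to position $j$. For each $j$, these three points are not collinear, and
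\begin{equation}\label{eq:origin}
aA_j^++aA_j^-+sC_j=0 .
\end{equation}

\begin{lemma}\label{l:gap}
Let $\theta_1,\theta_2,\theta_3$ be affine functions of $u$. Put $G_j=\max_l\theta_l-\theta_j$ and $\lambda=\max_{j,\pm}G_j(A_j^\pm)$. Then $G_j(C_j)\le\lambda$ for some $j$.
\end{lemma}

\begin{proof}
By symmetry, assume that $\theta_1(0)=\max_l\theta_l(0)$. Use $(u_1,u_2)$ as coordinates, and write $f=\theta_2-\theta_1=f_0+f_1u_1+f_2u_2$, where $f_0\le0$. We have $f\le\lambda$ on the segment from $A_1^-$ to $A_1^+$, which contains $(s,s\pm4a)$. We also have $-f\le\lambda$ on the segment from $A_2^-$ to $A_2^+$, which contains $(s\pm4a,s)$. Hence
\[
f(s,s)+4a|f_2|\le\lambda,\qquad -f(s,s)+4a|f_1|\le\lambda .
\]
Adding these gives $2a(|f_1|+|f_2|)\le\lambda$, and so $f(C_1)=f_0-2af_1+af_2\le\lambda$. The same argument applies to $\theta_3-\theta_1$. Since $\lambda\ge0$, we conclude that $G_1(C_1)\le\lambda$.
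\end{proof}

\subsection{Proof of Theorem~\ref{t:ex}}

Let $E_j=\sum_l\exp(\theta_l-\theta_j)$, so that $\exp(G_j)\le E_j\le3\exp(G_j)$. If the $\theta_j$ are the logits, the inverse probability weight is $E_j$. If they are the negatives of the logits, the overlap weight is $1/E_j$. By Lemma~\ref{l:gap}, some $j$ satisfies
\begin{equation}\label{eq:three}
E_j(C_j)\le3\max_{l,\pm}E_l(A_l^\pm).
\end{equation}

(i) Place the units of group $j$ at $A_j^+$, $A_j^-$ and $C_j$, with at least one unit at each point. The data have full rank, and \eqref{eq:origin} gives strictly positive balanced weights. Suppose that \eqref{eq:bal} has a solution. The three groups then have a common total weight $T>0$ and a common weighted mean $\bar u$. Looking at coordinate $j$ in group $j$ shows that $-2a\le\bar u_j\le s$ and that the units at $C_j$ carry the share $(s-\bar u_j)/(s+2a)$ of $T$. The shares at $A_1^+$ and $A_1^-$ differ by $|\bar u_2-\bar u_3|/(2b+s)$, and similarly in the other groups.

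For inverse probability weights, take $a=1$ and $s=8$, with five units at each $A_j^\pm$ and one at each $C_j$. The coordinates of $\bar u$ are at least $-2$ and sum to zero, so they are at most $4$. The share at $C_j$ is therefore at least $2/5$. Thus $E_j(C_j)\ge2T/5$ and $E_j(A_j^\pm)\le3T/25$ for all $j$. This contradicts \eqref{eq:three}, because $2/5>9/25$.

For overlap weights, take $a=2$ and $s=1$, with one unit at each $A_j^\pm$ and seventeen at each $C_j$. The coordinates of $\bar u$ are at most $1$, so they are at least $-2$. The share at $C_j$ is at most $3/5$, and the share at each $A_j^\pm$ is at least $(2/5-3/19)/2>1/9$. Thus $E_j(C_j)\ge85/(3T)$ and $E_j(A_j^\pm)\le9/T$ for all $j$. This contradicts \eqref{eq:three}, because $85/3>27$.

(ii) Take $a=s=1$, and let group $j$ consist of one unit at each of $A_j^+$, $A_j^-$, $C_j$ and $0$. For $\theta_j=tu_j$, we have
\[
E_j(A_j^\pm)=1+\exp(4t)+\exp(-7t),\qquad E_j(C_j)=1+2\exp(3t),\qquad E_j(0)=3 .
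\]
The three groups have equal total weights. By \eqref{eq:origin}, all weighted means vanish, for either type of weight, when
\[
\exp(4t)+\exp(-7t)-2\exp(3t)=0 .
\]
The left side vanishes at $t=0$, has derivative $-9$ there, and tends to $+\infty$. So it has a positive root, which is just below $\log2$. At $t=0$ all weights are equal. At the positive root, $E_j(C_j)>E_j(0)$, so they are not. \qed

\subsection{Proof of Theorem~\ref{t:large}}

Reparametrize linearly so that the logits are $\theta=\Theta x$ with $\Theta\in\mathcal M$. Then $\sum_j\theta_j=0$ and $w_j=H(\theta)\exp(-\theta_j)$, where $H(\theta)=h(\exp\theta_1,\dots,\exp\theta_J)$. The solutions of \eqref{eq:bal} are the zeros of
\[
\Phi_n(\Theta)=-n^{-1}\sum_iw_{Z_i}(\Theta x_i)\epsilon_{Z_i}x_i^\top\in\mathcal M .
\]
Let $\Phi=\E\Phi_n$ and $\pi_j=\Pr(Z=j\mid x)$. Then $\langle\Theta,\Phi(\Theta)\rangle=\E q$, where $q=H(\theta)\sum_j\pi_j(-\theta_j)\exp(-\theta_j)$.

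Put $s=-\min_j\theta_j\ge0$, so that $\|\theta\|_\infty\le(J-1)s$. Since $t\exp(t)\ge-1$ for all real $t$, the sum in $q$ is at least $\delta s\exp(s)-1$. By Assumption~\ref{a:h} and homogeneity, $H(\theta)\ge H(0)\exp(-s)$. Hence $q\ge H(0)\delta s/2$ whenever $\delta s\exp(s)\ge2$. The remaining values of $\theta$ form a bounded set, on which $q$ is bounded. Therefore $q\ge c\|\theta\|-C$ for constants $c,C>0$.

As $\E(xx^\top)$ is nonsingular, $\Theta\mapsto\E\|\Theta x\|$ is a norm. So $\langle\Theta,\Phi(\Theta)\rangle\ge1$ on a sufficiently large sphere. By the uniform law of large numbers, $\Phi_n\to\Phi$ uniformly on compact sets, almost surely. For all large $n$, we thus have $\langle\Theta,\Phi_n(\Theta)\rangle>0$ on that sphere. Brouwer's fixed point theorem then gives a zero of $\Phi_n$ inside it.

Suppose that the model is correct, with parameter $\Theta_0$, and put $d=(\Theta_0-\Theta)x$. Then $\pi_jw_j=\kappa\exp(d_j)$, where $\kappa>0$ does not depend on $j$. Since $\sum_jd_j=0$,
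\[
\langle\Theta-\Theta_0,\Phi(\Theta)\rangle=\E\Big[\kappa\sum_jd_j\{\exp(d_j)-1\}\Big]>0\qquad(\Theta\ne\Theta_0).
\]
Every limit point of a bounded sequence of solutions is a zero of $\Phi$, so it equals $\Theta_0$. \qed

\section{Proofs for the identity and reciprocal links}

\subsection{Proof of Theorem~\ref{t:prog}}

The set $\mathcal Y=\{(\beta_{Z_i}^\top x_i)_{i\le n}:\beta\in\mathcal B\}$ is an affine subspace of $\R^n$ that contains the constant vector $1/J$. For any $v\in\R^n$ and $y\in\mathcal Y$,
\[
v^\top y=\sum_j\beta_j^\top\sum_{i:Z_i=j}v_ix_i .
\]
Hence $v$ is balanced if and only if $v^\top y$ is constant on $\mathcal Y$. The constant is then the common group total $T(v)=\sum_iv_i/J$. At a minimizer of either program, the gradient in $y$ is a nonzero multiple of $\hat w$ and is orthogonal to the directions of $\mathcal Y$. So $\hat w$ is balanced.

(i) A minimizer therefore yields strictly positive balanced weights. Conversely, if $v>0$ is balanced, then the positive vectors in $\mathcal Y$ satisfy $v^\top y=T(v)$, and so they form a nonempty bounded set. The function $-\sum_i\log y_i$ is strictly convex on this set and tends to $+\infty$ at its relative boundary. It has a unique minimizer.

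(ii) The polyhedron $\mathcal Y+[0,\infty)^n$ has a unique point of least norm. For fixed $y$, the point of least norm in $y+[0,\infty)^n$ is $y_+$. So a minimizer $\hat y$ exists, and $\hat w=\hat y_+$ is unique. Moreover, $T(\hat w)=\hat w^\top\hat y=\|\hat w\|^2$. If $v$ is nonzero, nonnegative and balanced, then
\[
0<T(v)=v^\top\hat y\le v^\top\hat w\le\|v\|\,\|\hat w\| .
\]
Thus $\hat w\ne0$ and $T(v)/\|v\|\le T(\hat w)/\|\hat w\|$. Finally, such a vector $v$ exists exactly when the convex hulls intersect. \qed

\subsection{Proof of Theorem~\ref{t:oracle}}

The argument uses the standard passage from exponential concavity to fast rates; see \citet{vE15}. It applies here because the true overlap weights lie in $[0,1]$ and satisfy $\sum_j\omega_{ij}=1$ and $\pi_{ij}\omega_{ij}=h_i$.

The function $\exp(-t^2/2)$ is concave on $[0,1]$, so it lies below its tangent at $\omega_{ij}$. Hence, for $m\in[0,1]^J$ with $\sum_jm_j\ge1$,
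\begin{equation}\label{eq:exp}
\sum_j\pi_{ij}\exp\{(\omega_{ij}^2-m_j^2)/2\}\le\sum_j\pi_{ij}\{1-\omega_{ij}(m_j-\omega_{ij})\}=1-h_i\Big(\sum_jm_j-1\Big)\le1 .
\end{equation}

For $\beta\in\mathcal B$, let $u_{ij}=(\beta_j^\top x_i)_+$, and define
\[
\bar u_{ij}=\frac1n\sum_{k=0}^{n-1}1(\beta_j^\top x_i>k/n),\qquad m_{ij}=\frac{\bar u_{ij}+\omega_{ij}}2 .
\]
Then $\min(u_{ij},1)\le\bar u_{ij}\le\min(u_{ij}+1/n,1)$. Since $\sum_ju_{ij}\ge1$, we have $\sum_j\min(u_{ij},1)\ge1$. So each row of the array $(m_{ij})$ satisfies the conditions for \eqref{eq:exp}.

For each $j$, the vector $(\bar u_{ij})_i$ is determined by the membership of $\beta_j$ in $n^2$ open half-spaces of $\R^p$. These give at most $\sum_{l\le p}\binom{n^2}{l}\le(n^2+1)^p$ patterns. As $\beta$ varies, the array $(m_{ij})$ therefore ranges over a nonrandom set of size $M\le(n^2+1)^{Jp}$. For each array in this set, put $S(m)=\sum_i(\omega_{iZ_i}^2-m_{iZ_i}^2)$. By independence and \eqref{eq:exp}, $\E\exp\{S(m)/2\}\le1$. Jensen's inequality gives
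\begin{equation}\label{eq:max}
\E\max_mS(m)\le2\log M .
\end{equation}

We now use the identity
\[
(u-\omega)^2=2(u^2-\omega^2)+4\big[\omega^2-\{(u+\omega)/2\}^2\big].
\]
The number $(u_{ij}+\omega_{ij})/2$ is nonnegative and at least $m_{ij}-1/(2n)$. As $m_{ij}\le1$, its square is at least $m_{ij}^2-1/n$. Apply this with $\beta=\hat\beta$ and $j=Z_i$, and sum over $i$, to obtain
\begin{equation}\label{eq:basic}
\sum_i(\hat w_i-\omega_{iZ_i})^2\le2\sum_i(\hat w_i^2-\omega_{iZ_i}^2)+4\max_mS(m)+4 .
\end{equation}

Fix any $\beta\in\mathcal B$ and write $y_{ij}=\beta_j^\top x_i$. By \eqref{eq:ow}, $\sum_i\hat w_i^2\le\sum_iy_{iZ_i}^2$. Also,
\[
\E(y_{iZ_i}^2-\omega_{iZ_i}^2)=\sum_j\pi_{ij}(y_{ij}-\omega_{ij})^2+2h_i\sum_j(y_{ij}-\omega_{ij}),
\]
and the last sum is zero. Take expectations in \eqref{eq:basic}, use \eqref{eq:max}, divide by $n$ and minimize over $\beta$. This proves the theorem. \qed

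\subsection{Proof of Corollary~\ref{c:effect}}

For fixed numbers $a_i\in[-1,1]$, let
\[
R(a)=n^{-1}\sum_i\{1(Z_i=j)\hat w_i-h_i\}a_i .
\]
If $\hat w_i$ is replaced by $\omega_{iZ_i}$, this becomes an average of independent centered terms, with variance at most $1/n$. By the Cauchy--Schwarz inequality and Theorem~\ref{t:oracle}, the replacement changes $R(a)$ by at most $r_n$ in $L^2$. Since $r_n\ge2n^{-1/2}$, the $L^2$ norm of $R(a)$ is at most $3r_n/2$. Finally,
\[
\bar h(\hat\mu_j-\mu_j)=R\{Y(j)\}-\hat\mu_jR(1),
\]
also when $\hat w=0$. Since $|\hat\mu_j|\le1$, the triangle inequality completes the proof. \qed

\end{document}
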